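\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\ep{\varepsilon}
\def\TT{{\cal T}}

\begin{document}

\title{An Optimal Survival Condition for the\\ Zealot Voter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the zealot voter model, a site $x$ polls $k$ neighbors at rate $d(x)p_k$ and becomes a zealot exactly when the poll finds one, while zealots lapse at rate $p_0$. Huo and Durrett proved survival on trees with bounded degrees $\ge 3$ when $p_0<\sum_k(k-1)p_k$. For trees with degrees $\ge d\ge3$ we multiply this threshold by $d(d-2)/(d-1)$. For $d\ge 1000$ we find the optimal threshold. The zealots survive on every such tree and for every $p_1$ if and only if $p_0\le d\sum_k(\mu_{d,k}-1)p_k$, where $\mu_{d,k}$ is the mean number of survivors when coalescing random walks start from $k$ neighbors of a vertex of the $d$-regular tree.
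\end{abstract}

\section{Introduction}

The voter model of Holley and Liggett \cite{HL} treats the two opinions in the same way. If one of them is given a small advantage, the theory of voter model perturbations developed by Cox, Durrett and Perkins \cite{CDP} predicts the outcome in terms of coalescing random walks. Durrett, Liggett and Zhang \cite{DLZ} studied the contact process with fast voting from this point of view. On trees, the biased voter model has been analyzed by Louidor, Tessler and Vandenberg-Rodes \cite{LTV}. Our subject is the zealot voter model of Huo and Durrett \cite{HD}. We will see that, when the degrees are large, the prediction of perturbation theory is a valid condition for survival whatever the size of the perturbation.

Let $\TT$ be a locally finite tree with degrees $d(x)\ge d\ge 3$, and let $p_0,\dots,p_d\ge0$. In \cite{HD} the $p_k$ sum to 1. This can be arranged by a time change, so we do not require it. The set $\xi_t$ of zealots, or occupied sites, is built from independent Poisson processes of {\it updates} $(x,N)$.

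\begin{itemize}
\item At rate $p_0$ there is an update at $x$ with $N=\emptyset$.
\item For $1\le k\le d$, at rate $d(x)p_k$ there is an update at $x$ in which $N$ is a uniformly chosen set of $k$ neighbors of $x$.
\end{itemize}

\noindent
After the update, $x$ is occupied if and only if $N$ contains an occupied site. The process is additive \cite{H78}. In its dual $\zeta_t$, the update $(x,N)$ replaces a particle at $x$, if there is one, by particles on the sites of $N$. This is the coalescing branching random walk (COBRA), see \cite{CRR}. With superscripts denoting initial states,
$$
P(\xi^A_t\cap B\ne\emptyset)=P(A\cap\zeta^B_t\ne\emptyset).
$$

We say that the model {\it survives} if, from every finite nonempty set, its sequence of jumps has positive probability of never reaching $\emptyset$. For bounded degrees this is the usual notion. For unbounded degrees the definition lets us ignore the possibility of explosion. Throughout the paper
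$$
b=d-1,\qquad \mu=\sum_{k\ge1}kp_k,\qquad \gamma=\sum_{k\ge2}(k-1)p_k,
$$
and we assume $\gamma>0$. Theorem 1 of \cite{HD} gives survival when $3\le d(x)\le M$ and $p_0<\gamma$. We know of no later improvement. Our first result enlarges this range for every $d$.

\begin{theorem}\label{all}
Let $d\ge3$. On any tree with degrees $\ge d$, the zealot voter model survives if
$$
p_0<\frac{d(d-2)}{d-1}\,\gamma .
$$
\end{theorem}

To state the optimal condition, start coalescing simple random walks from $k$ neighbors of a vertex of the $d$-regular tree $\TT_d$. Let $\mu_{d,k}$ be the expected number of particles that remain in the limit $t\to\infty$, and put
$$
p^*=d\sum_{k\ge2}(\mu_{d,k}-1)p_k .
$$
Two of the walks meet with probability $b^{-2}$. Let $\beta=1-b^{-2}$. The number of particles lost is at most the number of pairs that meet, and every survivor but one has avoided the first walk, so
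\beq\label{mubd}
k-\binom k2b^{-2}\le\mu_{d,k}\le 1+(k-1)\beta .
\eeq
In particular $\mu_{d,2}-1=\beta$ and $p^*\le d\beta\gamma$. Our main result is

\begin{theorem}\label{main}
Let $d\ge1000$. On any tree with degrees $\ge d$, the zealot voter model survives if $p_0\le p^*$.
\end{theorem}

\subsection{Results for $d$-regular trees}

Like the condition of Huo and Durrett, the one in Theorem \ref{main} involves neither $p_1$ nor the shape of the tree. The next result shows that it is the weakest condition with this property.

\begin{theorem}\label{ext}
Let $d\ge3$ and fix $p_0,p_2,\dots,p_d$ with $p_0>p^*$. If $p_1$ is large enough then the zealot voter model on $\TT_d$ dies out.
\end{theorem}

\noindent
Thus for $d\ge1000$, {\it the model survives for all $p_1\ge0$ on all trees with degrees $\ge d$ if and only if $p_0\le p^*$.} The regime of large $p_1$ is the voter model perturbation considered in Theorem 7 of \cite{HD}, so Theorem \ref{ext} is to be expected. We include a short proof.

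We deduce Theorem \ref{main} from the regular case, where smaller degrees are allowed.

\begin{theorem}\label{reg}
Suppose that $d\ge100$, or that $d\ge12$ and $p_k=0$ for $k\ge3$. There is an $\ep=\ep(d,p_1,\dots,p_d)>0$ such that the zealot voter model on $\TT_d$ survives if $p_0\le p^*+\ep$.
\end{theorem}

\noindent
{\bf Remark.} Theorem 3 of \cite{HD} (we use the numbering of the arXiv version) asserts extinction on $\TT_d$ whenever $p_0>d\beta\gamma$. If $p_k=0$ for $k\ge3$ then $p^*=d\beta\gamma$, so Theorem \ref{reg} shows that this assertion is false for $d\ge12$. The argument given there, in the proof of their Theorem 2, discounts each newborn dual particle by the chance that two random walks eventually meet. However, siblings can die or branch before they meet.

\medskip
The proof of Theorem \ref{all} adapts the boundary counting argument for the contact process on trees, see \cite{Pem} and \cite[Section I.4]{L99}. For Theorems \ref{ext} and \ref{reg} we use the eigenmeasures that Swart \cite{Sw} introduced for the contact process. Test functions of the form $\nu(\eta\cap A\ne\emptyset)$ go back to Holley and Liggett \cite{HL78}. The new steps are a comparison of the eigenmeasure with coalescing random walks, and a random decomposition of $\TT$ into regular pieces.

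We expect Theorem \ref{main} to hold for all $d\ge3$, but we have not proved this. For $d<1000$ our result on general trees is Theorem \ref{all}. Its threshold equals $(1-1/d)\,d\beta\gamma\ge(1-1/d)p^*$, so by Theorem \ref{ext} it is within a factor $1-1/d$ of the optimal one.

\section{Proof of Theorem \ref{all}}

The proof has three steps, all of which will be used again later.
\begin{itemize}
\item We write the generator as a linear term minus a correction for overlap.
\item We bound the overlap using the geometry of the tree.
\item We show that a function with positive drift guarantees survival.
\end{itemize}

\subsection{Step 1: The generator}

Let $q=\sum_{k\ge1}p_k=\mu-\gamma$ and $S=\sum_kk(k-1)p_k$. Since $k\le d$,
\beq\label{elem}
S\le d\gamma\le b\mu .
\eeq
Suppose $x$ has degree $m\ge d$ and $n$ occupied neighbors. Define $\Omega_m(n)$ by requiring that the updates at $x$ in which $N$ contains an occupied site have total rate $\mu n-\Omega_m(n)$.

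\begin{lemma}\label{omega}
We have $\Omega_m(0)=\Omega_m(1)=0$, $0\le\Omega_m(i+1)-\Omega_m(i)\le Si/b$, and $\Omega_m(n)\le\Omega_d(n)$ for $n\le d$. Furthermore,
$$
\Omega_m(n)\le\frac Sb\binom n2,\qquad \Omega_m(n)\le\frac{d\gamma}{b}(n-1)^+,\qquad \Omega_d(n)\ge\frac Sb(n-1)^+ .
$$
\end{lemma}

\begin{proof}
Order the occupied neighbors and classify updates by the first one that lies in $N$. A given neighbor belongs to an update of size $k$ at rate $kp_k$, so
$$
\Omega_m(i+1)-\Omega_m(i)=\sum_kkp_k\,h_{m,k}(i),
$$
where $h_{m,k}(i)$ is the probability that a uniform $(k-1)$-subset of a set of size $m-1$ meets a given subset of size $i$. This probability increases with $i$, decreases with $m$, and is at most $(k-1)i/b$. This proves all but the last two inequalities. Those follow from the convexity of $\Omega_m$ and the values $\Omega_m(m)=m\gamma$ and $\Omega_d(2)=S/b$.
\end{proof}

Let $n(x)$ be the number of neighbors of $x$ in $A$, and let $\nabla_x\Phi(A)=\Phi(A\cup\{x\})-\Phi(A\setminus\{x\})$. It is useful to allow a death rate $\delta(x)$ in place of $p_0$. With $a(x)=\delta(x)+qd(x)$, the generator is then
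\beq\label{gen}
L_\delta\Phi(A)=\sum_x\nabla_x\Phi(A)\left[\mu n(x)-\Omega_{d(x)}(n(x))-a(x)1_A(x)\right].
\eeq
We write $L$ when $\delta\equiv p_0$.

\subsection{Step 2: Counting on the tree}

Fix an end of $\TT$, and call the neighbor of $x$ in the direction of that end the {\it parent} of $x$. The other $d(x)-1$ neighbors are its {\it children}. Let $|x-z|$ be the graph distance.

\begin{lemma}\label{count}
Let $A$ be finite. Then $\sum_x(n(x)-1)^+\le|A|$. On $\TT_d$, the number of ordered pairs in $A$ at distance $n$ is at most $(n+1)b^{n/2}|A|$.
\end{lemma}

\begin{proof}
At least $n(x)-1$ children of $x$ are in $A$, and each site has only one parent. For the second claim, the path from $x$ to $z$ makes $i$ steps up and then $n-i$ steps down, for some $0\le i\le n$. If $i\ge n/2$ then given $x$ there are at most $b^{n/2}$ choices for $z$. Otherwise, given $z$ there are at most $b^{n/2}$ choices for $x$.
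\end{proof}

\subsection{Step 3: From drift to survival}

\begin{lemma}\label{drift}
Suppose $p_0\le\delta(x)\le\gamma d(x)$. Let $\Phi$ be a function on finite sets with $\Phi(\emptyset)=0$, $\Phi(\{x\})>0$ and $\nabla_x\Phi\le2$ for all $x$. If there is a $\kappa>0$ such that
$$
L_\delta\Phi(A)\ge\kappa\sum_{x\in A}d(x)\quad\hbox{for all finite $A$,}
$$
then the model with death rate $p_0$ survives.
\end{lemma}

\begin{proof}
Let $\hat\Phi(A)=\max_{B\subset A}\Phi(B)$ and $U=\exp(-\theta\hat\Phi)$, where $\theta=\min\{1/2,\kappa/(8\mu)\}$. Given $A$, choose a maximizer $B$. The function $U$ is decreasing, updates preserve inclusion, and $U(A)=U(B)$, so
$$
LU(A)\le L_\delta U(A)\le L_\delta U(B).
$$
For a transition $B\to B'$, put $\Delta=\Phi(B')-\Phi(B)$ if a site is removed and $\Delta=(\Phi(B')-\Phi(B))^+$ if a site is added. In both cases $\hat\Phi(B')-\hat\Phi(B)\ge\Delta\ge\Phi(B')-\Phi(B)$. Since $B$ is a maximizer, $|\Delta|\le2$. The total rate of transitions from $B$ is at most $2\mu\sum_{x\in B}d(x)$. Using $e^{-y}-1\le-y+y^2$ for $|y|\le1$,
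$$
L_\delta U(B)\le U(B)\,(-\theta\kappa+8\mu\theta^2)\sum_{x\in B}d(x)\le0 .
$$
Hence $U$ is a bounded supermartingale along the sequence of jumps. As $U(\emptyset)=1$, the probability of reaching $\emptyset$ from $A\ne\emptyset$ is at most $U(A)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Take $\Phi(A)=|A|$ and $\delta\equiv p_0$. Since $\sum_xn(x)=\sum_{x\in A}d(x)$, Lemmas \ref{omega} and \ref{count} give
$$
L\Phi(A)\ge\sum_{x\in A}\left[\gamma d(x)-\frac{d\gamma}{b}-p_0\right]\ge\frac1d\left[\frac{d(d-2)}{d-1}\gamma-p_0\right]\sum_{x\in A}d(x).
$$
Now apply Lemma \ref{drift}.
\end{proof}

\section{Results for $d$-regular trees}

In this section the tree is $\TT_d$, $o$ is a fixed vertex, $N_k$ is a set of $k$ neighbors of $o$, $\Omega=\Omega_d$, and $a=p_0+dq$. We identify a configuration $\eta$ with its indicator function, and $n(x)$ counts the neighbors of $x$ in $\eta$. The generator of the COBRA is $L^*$.

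\subsection{Eigenmeasures}

By duality and symmetry, $P(x\in\xi_t^y)=P(x\in\zeta^y_t)$ depends only on $|x-y|$. By additivity $E|\xi^o_t|$ is submultiplicative, so
$$
r=\lim_{t\to\infty}t^{-1}\log E|\xi_t^o|
$$
exists and $E|\xi^o_t|\ge e^{rt}$. The limit is finite because $E|\xi_t^o|\ge e^{-at}$. Call $h$ {\it local} if it depends on finitely many sites and $h(\emptyset)=0$. If $h$ is local then so are $Lh$ and $L^*h$. The following construction is that of Swart \cite{Sw}.

\begin{lemma}\label{eig}
There are positive linear functionals $\nu$ and $\pi$ on the local functions, invariant under the automorphisms of $\TT_d$, with
$$
\nu(\eta(x))=\pi(\eta(x))=1,\qquad \nu(Lh)=r\nu(h),\qquad\pi(L^*h)=r\pi(h).
$$
If $(h_x)$ is an equivariant family of nonnegative local functions and $\sum_xh_x(\eta)\le C|\eta|$ for all finite $\eta$, then $\nu(h_x)\le C$ and $\pi(h_x)\le C$.
\end{lemma}

\begin{proof}
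For $\lambda>r$ let $Z_\lambda=\int_0^\infty e^{-\lambda t}E|\xi^o_t|\,dt\ge1/(\lambda-r)$ and
$$
\nu_\lambda(h)=Z_\lambda^{-1}\sum_y\int_0^\infty e^{-\lambda t}Eh(\xi^y_t)\,dt .
$$
Then $\nu_\lambda(\eta(x))=1$. A local function is bounded in absolute value by a multiple of a finite sum of coordinates, so $\nu_\lambda(h)$ is bounded uniformly in $\lambda$. Integration by parts gives
$$
\nu_\lambda(Lh)=\lambda\nu_\lambda(h)-Z_\lambda^{-1}\sum_yh(\{y\}).
$$
Let $\nu$ be a subsequential limit as $\lambda\downarrow r$. For the last claim, $Eh_x(\xi_t^y)$ depends only on $|x-y|$, so we may sum over $x$ instead of $y$. The same argument applied to $\zeta_t$ produces $\pi$.
\end{proof}

We write $\nu(h;E)$ for $\nu(h1_E)$. For finite $A$ and $|x-z|=n$, define
$$
f(A)=\nu(\eta\cap A\ne\emptyset),\qquad g(A)=\pi(\eta\cap A\ne\emptyset),
$$
$$
c(n)=\nu(\eta(x)\eta(z)),\qquad J(n)=\pi(\eta(x)\eta(z)),\qquad \ell=\nu(\Omega(n(x))).
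$$
Duality holds for each single update, so $Lg=rg$. Lemmas \ref{omega}, \ref{count} and \ref{eig}, with \eqref{elem}, imply
\beq\label{apriori}
c(n),\,J(n)\le(n+1)b^{-n/2},\qquad \ell\le d\gamma/b\le\mu .
\eeq
For $x\in A$ let $E_x=\{\eta\cap(A\setminus\{x\})\ne\emptyset\}$. Applying \eqref{gen} to the indicator of $\{\eta\cap A\ne\emptyset\}$ gives
\beq\label{feq}
rf(A)=\sum_{x\in A}\nu\big(\mu n(x)-\Omega(n(x))-a\eta(x);E_x^c\big).
\eeq
When $A=\{o\}$ this says
\beq\label{req}
r=d\mu-\ell-a=d\sum_{k\ge2}p_k(f(N_k)-1)-p_0 .
\eeq

Let $A_t$ be the set of sites occupied by coalescing random walks that jump at rate 1 and start from $N_k$. Their generator $V$ satisfies
\beq\label{Vf}
Vf(A)=\sum_{x\in A}\nu\big(n(x)/d-\eta(x);E_x^c\big).
\eeq
By inclusion-exclusion and \eqref{apriori},
\beq\label{bonf}
|A|-\sum_{\{x,z\}\subset A,\ x\ne z}(|x-z|+1)b^{-|x-z|/2}\le f(A)\le|A| .
\eeq
The distance between two walks either hits 0 or tends to $\infty$, so $Ef(A_t)\to\mu_{d,k}$. Therefore
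\beq\label{dynkin}
f(N_k)-\mu_{d,k}=-\lim_{T\to\infty}\int_0^TE\,Vf(A_t)\,dt .
\eeq

\subsection{Extinction}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $p_1\to\infty$ with the other rates fixed. Since $1\le f(N_k)\le k$, \eqref{req} shows that $r$ stays bounded. The function $\Omega$ does not depend on $p_1$, so the right side of \eqref{feq} is $dp_1Vf(A)+O(|A|)$. Hence every pointwise subsequential limit $f_\infty$ of $f$ satisfies $Vf_\infty=0$. It also satisfies \eqref{bonf}, and hence \eqref{dynkin}, so $f_\infty(N_k)=\mu_{d,k}$. By \eqref{req}, $r\to p^*-p_0<0$. Once $r<0$ we have $P(\xi_t^A\ne\emptyset)\le|A|\,E|\xi^o_t|\to0$.
\end{proof}

\subsection{Decay of correlations}

For the rest of this section, $d\ge12$ and $p_0=p^*$. Then $a=d\sum_{k\ge1}p_k\mu_{d,k}$. By \eqref{mubd} we have $kb/d\le\mu_{d,k}\le k$, so $b\mu\le a\le d\mu$. Also $a+r=d\mu-\ell\ge b\mu$ by \eqref{apriori} and \eqref{req}. Adding,
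\beq\label{twoa}
2a+r\ge2b\mu .
\eeq
Let $s$ be the smaller root of $s(1-s)=1/b$, and let $\tau=S/(\mu b^2)$. It is easy to check that $s\le1/(d-3)$, and \eqref{elem} gives $\tau\le1/b$.

\begin{lemma}\label{decay}
For $n\ge1$ we have $c(n)\le s^n$ and $J(n)\le\tau s^{(n-2)^+}$. There is a $\kappa_0>0$ such that $g(A)\ge\kappa_0|A|$ for all finite $A$.
\end{lemma}

\begin{proof}
Suppose that $0\le y(n)\le(n+1)b^{-n/2}$ and that $y(n)\le y(n-1)/b+y(n+1)$ for $n\ge n_0$. The differences $z_n=y(n)-sy(n-1)$ satisfy $z_{n+1}\ge(1-s)z_n$ for $n\ge n_0$. Since $1-s>b^{-1/2}$, none of them can be positive. Thus $y(n)\le sy(n-1)$ for $n\ge n_0$.

Apply $\nu(Lh)=r\nu(h)$ to $h=\eta(x)\eta(z)$ and drop the terms containing $\Omega$, to get
$$
(2a+r)c(n)\le2\mu\,[c(n-1)+bc(n+1)],\qquad n\ge1 .
$$
By \eqref{twoa} we can take $y=c$ and $n_0=1$. As $c(0)=1$, this proves the first claim.

In the COBRA, the event that $x$ and $z$ are both occupied ends at rate $2a$. It can begin when one of the two sites is occupied and a particle at a third site gives birth onto the other. Each such particle does so at rate $\mu$. If $n=2$ it can also begin when a particle at the midpoint gives birth onto both sites, which has rate $S/b$. Using $\pi(L^*h)=r\pi(h)$ and \eqref{twoa},
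$$
J(n)\le1_{\{n\ge2\}}J(n-1)/b+J(n+1)+1_{\{n=2\}}\tau/2 .
$$
It follows that $J(1)\le J(2)$, that $J(n)\le sJ(n-1)$ for $n\ge3$, and that $J(2)\le(1/b+s)J(2)+\tau/2$. Since $1/b+s\le1/2$, we get $J(2)\le\tau$.

Finally $s\sqrt b<1$, so Lemma \ref{count} gives $\pi(|\eta\cap A|^2)\le C|A|$. By the Cauchy-Schwarz inequality, $g(A)\ge|A|^2/\pi(|\eta\cap A|^2)\ge|A|/C$.
\end{proof}

\subsection{Survival}

The key to Theorems \ref{main} and \ref{reg} is

\begin{lemma}\label{rpos}
Under the hypotheses of Theorem \ref{reg}, if $p_0=p^*$ then $r>0$.
\end{lemma}

\noindent
Suppose, to get a contradiction, that $r\le0$. We will show that $f(N_k)>\mu_{d,k}$ whenever $k\ge2$ and $p_k>0$. By \eqref{req} this gives $r>0$.

Since $a<d\mu$, \eqref{req} and $r\le0$ force $\ell>0$. For $x\notin B$ define
$$
Q^+_x(B)=\ell^{-1}\nu\big(\Omega(n(x));\eta\cap B\ne\emptyset\big),\qquad
Q^-_x(B)=\nu\big(n(x)/d;\eta\cap B\ne\emptyset\big),
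$$
and let
$$
R(A)=\sum_{x\in A}\left[Q_x^+(A\setminus\{x\})-Q^-_x(A\setminus\{x\})\right].
$$
Both $Q^+_x$ and $Q_x^-$ are hitting probabilities for a weighted version of $\eta$. The first weight requires at least two occupied neighbors of $x$, and the second only one. The point of the proof is that, on average along the coalescing walks, the first is larger.

\begin{lemma}\label{VR}
If $r\le0$ then $-(a+r)Vf(A)\ge\ell R(A)$.
\end{lemma}

\begin{proof}
Multiply \eqref{Vf} by $a+r=d\mu-\ell$ and use \eqref{feq}:
$$
(a+r)Vf(A)=r\Big[f(A)-\sum_{x\in A}\nu(\eta(x);E^c_x)\Big]+\sum_{x\in A}\nu\big(\Omega(n(x))-\ell n(x)/d;E_x^c\big).
$$
The quantity in square brackets is $\nu(|\eta\cap A|\ge2)\ge0$. Since $\nu(\Omega(n(x))-\ell n(x)/d)=0$, the last sum equals $-\ell R(A)$.
\end{proof}

In view of \eqref{dynkin}, it is enough to prove that
\beq\label{goal}
\int_0^\infty ER(A_t)\,dt>0 .
\eeq
The function $Q_x^-$ is subadditive. If $|x-z|=n$ then Lemma \ref{decay} gives
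\beq\label{ubd}
u(n):=Q^-_x(\{z\})=\frac{c(n-1)+bc(n+1)}d\le\frac bd\,s^n .
\eeq
We next bound $Q^+_x$ from below.

\begin{lemma}\label{Qplus}
Suppose $r\le 0$.

\noindent
(i) If $B$ consists of $i$ neighbors of $x$, then $Q^+_x(B)\ge 2i/d-i(i-1)/(db)$.

\noindent
(ii) If $x$ is a neighbor of $o$ and $B$ consists of $j$ other neighbors of $o$, then
$$
Q^+_x(B)\ge\frac{2j}{d(3d+j)} .
$$
\end{lemma}

\begin{proof}
(i) Under the weight $\Omega(n(x))$, the occupied neighbors of $x$ form an exchangeable set with at least two elements. The stated bound is the probability that a uniformly chosen pair of neighbors meets $B$.

(ii) Let $y\ne o$ be a neighbor of $x$, and let $D=\{o,y\in\eta,\ \eta\cap B\ne\emptyset\}$. When $o,y\in\eta$ and $\eta\cap B=\emptyset$, the process enters $D$ at rate at least $j\mu$. It can leave $D$ only through an update at $o$, at $y$, or at the unique occupied site of $B$. Hence it leaves at rate at most $3a\le3d\mu$, and
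$$
0\ge r\nu(D)=\nu(L1_D)\ge j\mu\,(c(2)-\nu(D))-3d\mu\,\nu(D).
$$
Thus $\nu(D)\ge jc(2)/(3d+j)$. By Lemma \ref{omega}, $\Omega(n(x))\ge(S/b)\eta(o)\sum_y\eta(y)$, where the sum is over the $b$ choices of $y$. So $\ell Q^+_x(B)\ge Sjc(2)/(3d+j)$. The same lemma gives $\ell\le(S/b)\binom d2c(2)=Sdc(2)/2$, and (ii) follows.
\end{proof}

Label the $k$ walks. Until two given walks meet, their distance starts at 2, jumps at rate 2, and steps down with probability $1/d$. The expected time $t_n$ that it spends at $n$ is
\beq\label{green}
t_1=\frac d{2b^2},\qquad t_n=\frac{d^2}{2b^2}\quad\hbox{for }n\ge2 .
\eeq

\begin{proof}[Proof of \eqref{goal} for $k=2$ and $d\ge12$]
Let $w=bs=1/(1-s)$. We use Lemma \ref{Qplus} at distances 1 and 2, and $Q_x^+\ge0$ at larger distances. With \eqref{ubd} and \eqref{green} this gives
\begin{align*}
\int_0^\infty ER(A_t)\,dt&\ge2t_1\cdot\frac2d+2t_2\cdot\frac2{d(3d+1)}-2\sum_{n\ge1}t_nu(n)\\
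&\ge\frac1{b^2}\left[2+\frac{2d}{3d+1}-w-\frac db\,w^3\right].
\end{align*}
The bracket increases with $d$. When $d=12$ we have $w<1.113$, so it is larger than $2.648-2.618>0$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $2\le k\le d$ and $d\ge100$]
From $s\le1/(d-3)$ we have
$$
s\le1.031/d,\qquad s^2\le1.063/d^2,\qquad s^3\le1.096/d^3 .
$$
Call a walk {\it young} if it has not jumped, or if it has jumped exactly once and is at $o$. Let $A'_t\subset A_t$ be the set of positions of the young walks. Let $i_t$ be the number of walks that have not jumped, and let $\chi_t=1$ if $o\in A'_t$ and $\chi_t=0$ otherwise. Then $(i_t,\chi_t)$ is a Markov chain started at $(k,0)$. At rate $i$ the first coordinate drops by 1, and at such a jump $\chi$ is set to 1 with probability $1/d$. At rate 1, $\chi$ is set to 0.

We first estimate $R(A'_t)$. If $\chi=0$, then Lemma \ref{Qplus}(ii) and \eqref{ubd} give
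$$
R(A')\ge i(i-1)\left(\frac1{2d^2}-s^2\right)\ge-0.563\,\frac{i(i-1)}{d^2}.
$$
Now suppose $\chi=1$, and let $x\in A'$ be a neighbor of $o$. By Lemma \ref{Qplus}(i), $Q_x^+(A'\setminus\{x\})\ge2/d$. Separating $o$ from the other neighbors of $x$,
$$
Q_x^-(A'\setminus\{x\})\le1/d+s^2+ds^3\le1.022/d .
$$
At the center, $Q^-_o(A'\setminus\{o\})\le is\le1.031\,i/d$, and Lemma \ref{Qplus}(i) bounds $Q^+_o$. Adding these estimates,
$$
R(A')\ge1.947\,\frac id-\frac{i(i-1)}{db}.
$$

Let $I_0$, $I_1$ and $I_2$ be the integrals over $t\ge0$ of the expected values of $(1-\chi)i(i-1)$, $\chi i$ and $\chi i(i-1)$ respectively. The last two functions vanish at time 0 and for all large times, so Dynkin's formula gives
$$
2I_1=\frac{I_0}d,\qquad 3I_2=\frac1d\int_0^\infty E\big[(1-\chi_t)i_t(i_t-1)(i_t-2)\big]\,dt\le\frac{d-2}d\,I_0 .
$$
Also $I_0+I_2=k(k-1)/2$, so $I_0\ge3k(k-1)/8$. Therefore
\beq\label{gain}
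\int_0^\infty ER(A'_t)\,dt\ge\left(-0.563+\frac{1.947}2-\frac13\right)\frac{I_0}{d^2}\ge0.028\,\frac{k(k-1)}{d^2}.
\eeq

It remains to account for the other walks. Since $Q^+_x$ is nonnegative and increasing, and $Q^-_x$ is subadditive,
$$
R(A_t)\ge R(A'_t)-\sum u(|x-z|),
$$
where the sum is over ordered pairs of distinct sites of $A_t$ that are not both in $A'_t$. Each such pair is occupied by two walks that have not met and are not both young. While two given walks are both young, they spend expected time $1/2$ at distance 2 and $1/(2d)$ at distance 1. We subtract these times from \eqref{green}. With $\rho=d^2/(2b^2)-1/2\le0.0102$, the expected time integral of the sum is at most
$$
k(k-1)\left[\frac{\rho s}d+\rho s^2+\Big(\frac12+\rho\Big)\frac{s^3}{1-s}\right]\le0.0271\,\frac{k(k-1)}{d^2}.
$$
This is smaller than the bound in \eqref{gain}, which proves \eqref{goal} and completes the proof of Lemma \ref{rpos}.
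\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Let $g$ and $r>0$ be the objects constructed with death rate $p^*$. We have $g(\{x\})=1$ and $0\le\nabla_xg\le1$. If $\delta\equiv p^*+\ep$ then by Lemma \ref{decay}
$$
L_\delta g(A)\ge rg(A)-\ep|A|\ge(r\kappa_0-\ep)|A| .
$$
Choose $0<\ep<r\kappa_0$ with $p^*+\ep\le d\gamma$, and apply Lemma \ref{drift}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $d\ge1000$, and let $g$, $J$ and $r>0$ come from the model on $\TT_d$ with death rate $p^*$. Put $e(x)=d(x)-d$. On $\TT$ we use the death rates
$$
\delta(x)=p^*+\tfrac34\gamma e(x).
$$
They satisfy $p_0\le\delta(x)\le\gamma d(x)$. Writing $a^*=p^*+dq$, which lies in $[b\mu,d\mu]$, we have
\beq\label{abd}
a(x)=a^*+(\mu-\gamma/4)e(x),\qquad \tfrac34\mu d(x)\le a(x)\le\mu d(x).
\eeq
In this section $n(x)$ again counts neighbors in $A$. We build a function for Lemma \ref{drift} in three steps.
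\begin{itemize}
\item We cut $\TT$ at random into subtrees of $\TT_d$ and add up $g$ over the pieces.
\item We bound the errors caused by the cut edges.
\item We cancel these errors with a linear and a quadratic correction.
\end{itemize}

\subsection{Step 1: Cutting the tree}

Each vertex $v$ keeps the edges to $b$ of its children, chosen uniformly and independently of the other vertices, and cuts the edges to the rest. A given edge from $v$ to a child is cut with probability
$$
\phi(v)=e(v)/(d(v)-1)\le1 .
$$
Call $v$ a {\it top} if the edge to its parent is cut. A component $C$ with no top is a copy of $\TT_d$. A component with a top is a copy of the set of descendants of a vertex of $\TT_d$, including that vertex. Since $g$ is invariant under automorphisms, $g(A\cap C)$ is well defined. Let
$$
G(A)=\sum_Cg(A\cap C),\qquad F(A)=EG(A).
$$
Then $0\le\nabla_xG\le1$ and $G(A)\ge\kappa_0|A|$. If $x\in C$ then $1-\nabla_xG(A)$ is the $\pi$-measure of the event that $\eta$ contains $x$ and another point of $A\cap C$. Hence
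\beq\label{marg}
1-\nabla_xG(A)\le\sum_{z\in A\setminus\{x\}}J(|x-z|).
\eeq
Write $n(x)=n'(x)+n''(x)$, where $n''(x)$ counts the neighbors in $A$ that are joined to $x$ by a cut edge.

\begin{lemma}\label{cut}
For every realization of the cuts,
$$
L_\delta G(A)\ge rG(A)+\frac\gamma4\sum_{y\in A}e(y)-\mu\sum_xn''(x)\big[1-\nabla_xG(A)+\tau b\,(n(x)-1)\big].
$$
\end{lemma}

\begin{proof}
Embed each component $C$ in $\TT_d$ and use $Lg=rg$ there. The only site outside $C$ that can be adjacent to $A\cap C$ is the parent of the top. Its term in \eqref{gen} is at most $\mu$ if the top is in $A$, and is 0 otherwise. If $T$ is the number of tops in $A$, then summing over $C$ gives
$$
rG(A)\le\sum_x\nabla_xG(A)\big[\mu n'(x)-\Omega_d(n'(x))-a^*1_A(x)\big]+\mu T .
$$
By Lemma \ref{omega} and $S/b=\mu\tau b$,
$$
\Omega_{d(x)}(n(x))-\Omega_d(n'(x))\le\Omega_{d(x)}(n(x))-\Omega_{d(x)}(n'(x))\le\mu\tau b\,n''(x)(n(x)-1).
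$$
Comparing with \eqref{gen} on $\TT$, and using \eqref{abd} and $0\le\nabla_xG\le1$,
\begin{align*}
L_\delta G(A)-rG(A)\ge{}&\mu\sum_xn''(x)\big[\nabla_xG(A)-\tau b\,(n(x)-1)\big]\\
&-(\mu-\gamma/4)\sum_{y\in A}e(y)-\mu T .
\end{align*}
There are $e(y)$ cut edges at $y$, plus one more if $y$ is a top. Hence $\sum_xn''(x)=\sum_{y\in A}e(y)+T$, and the result follows.
\end{proof}

\subsection{Step 2: Bounding the errors}

Let $K$ be the transition operator of simple random walk on $\TT$, and let $\psi=\sum_{n\ge0}2^{-n}K^n\phi$. Then
\beq\label{psi}
\phi\le\psi\le2,\qquad K\psi=2\psi-2\phi\le2\psi .
\eeq
Let $[y,z]$ be the set of vertices on the path from $y$ to $z$, endpoints included, and define
$$
W(y,z)=8^{-|y-z|}\sum_{v\in[y,z]}\psi(v),
$$
$$
X=\sum_{y\in A}d(y)\psi(y),\qquad Y=\sum_{y\ne z\in A}d(y)W(y,z).
$$
Here and below, sums over $y\ne z$ are over ordered pairs.

\begin{lemma}\label{LF}
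$\displaystyle L_\delta F(A)\ge rF(A)+\frac\gamma4\sum_{y\in A}e(y)-\mu\tau(3X+89Y)$.
\end{lemma}

\begin{proof}
The edge $xy$ is cut with probability at most $\phi(x)+\phi(y)$. By \eqref{marg}, the expected value of the last sum in Lemma \ref{cut} is at most
$$
\sum_{y\in A}\sum_{x\sim y}(\phi(x)+\phi(y))\Big[\sum_{z\in A\setminus\{x\}}J(|x-z|)+\tau b\,\#\{z\in A\setminus\{y\}:z\sim x\}\Big].
$$
From \eqref{psi} we have $\sum_{x\sim y}(\phi(x)+\phi(y))\le3d(y)\psi(y)$. From Lemma \ref{decay} we have $J(1)\le\tau$ and $J(n)\le\tau8^{2-n}$. The terms with $z=y$ therefore contribute at most $3\tau X$.

Now fix $y\ne z$ in $A$ and let $n=|y-z|$. There are three contributions.
\begin{itemize}
\item The neighbors $x\notin[y,z]$ of $y$ give at most $3d(y)\psi(y)\tau8^{1-n}\le24\tau d(y)W(y,z)$.
\item The neighbor $x\in[y,z]$, if it is not $z$, gives at most $512\tau W(y,z)\le\tau d(y)W(y,z)$ through the term $J(n-1)$.
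\item The second term in the bracket appears only if $n=2$ and $x$ is the midpoint. It gives at most $64\tau bW(y,z)\le64\tau d(y)W(y,z)$.
\end{itemize}
These add up to $89\tau d(y)W(y,z)$.
\end{proof}

\subsection{Step 3: Two corrections}

Let $\Psi(A)=\sum_{x\in A}\psi(x)$ and $H(A)=\sum_{y\ne z\in A}W(y,z)$.

\begin{lemma}\label{corr}
We have
$$
L_\delta\Psi(A)\ge\mu\Big(X-\frac{2d}b\sum_{y\in A}e(y)-32\tau Y\Big),\qquad
L_\delta H(A)\le\mu\,(0.75X-0.73Y).
$$
\end{lemma}

\begin{proof}
By \eqref{gen}, \eqref{abd} and Lemma \ref{omega},
$$
L_\delta\Psi(A)\ge\mu\sum_{y\in A}d(y)(K\psi-\psi)(y)-\mu\tau b\sum_x\psi(x)\binom{n(x)}2 .
$$
Here $K\psi-\psi=\psi-2\phi$ and $d(y)\phi(y)\le(d/b)e(y)$. If $y$ and $z$ are distinct neighbors of $x$ then $b\psi(x)\le64d(y)W(y,z)$, so the last term is at most $32\mu\tau Y$. This proves the first bound.

For the second, $\nabla_xH(A)=2\sum_{z\in A\setminus\{x\}}W(x,z)\ge0$. Dropping the terms containing $\Omega$ and using \eqref{abd},
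$$
L_\delta H(A)\le2\mu\sum_{y,z\in A}\ \sum_{x\sim y,\,x\ne z}W(x,z)-\frac32\mu Y .
$$
If $y=z$, the inner sum is at most $\frac38d(y)\psi(y)$ by \eqref{psi}. Suppose $y\ne z$. For $x\notin[y,z]$ we have $W(x,z)=\frac18W(y,z)+8^{-|y-z|-1}\psi(x)$, so by \eqref{psi} these neighbors contribute at most $\frac38d(y)W(y,z)$. The neighbor in $[y,z]$ contributes at most $8W(y,z)\le0.008\,d(y)W(y,z)$. Since $2(0.375+0.008)-1.5<-0.73$, the second bound follows.
\end{proof}

To complete the proof of Theorem \ref{main}, let
$$
\Phi=F+\tau(100\Psi-128H).
$$
Since $\tau\le1/999$, we have $\nabla_x\Phi\le1+200\tau\le2$. Also $\Phi(\emptyset)=0$ and $\Phi(\{x\})\ge1$. Lemmas \ref{LF} and \ref{corr} give
\begin{align*}
L_\delta\Phi(A)\ge{}&rF(A)+\Big(\frac\gamma4-\frac{200\mu\tau d}b\Big)\sum_{y\in A}e(y)\\
&+\mu\tau\big[(100-96-3)X+(93.44-89-3200\tau)Y\big].
\end{align*}
The coefficients of $X$ and $Y$ are positive. By \eqref{elem}, $200\mu\tau d/b\le200\gamma d^2/b^3\le0.21\gamma$. Hence
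$$
L_\delta\Phi(A)\ge r\kappa_0|A|+0.04\gamma\sum_{y\in A}e(y)\ge\min\{r\kappa_0/d,\ 0.04\gamma\}\sum_{y\in A}d(y),
$$
and Lemma \ref{drift} shows that the zealots survive. \qed

\end{document}
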